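# Weak type (1,1) multipliers of Ornstein–Uhlenbeck operators: the optimal class and growth with the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casarino, Ciatti and Sjögren proved that multipliers of Laplace transform type of a general Ornstein–Uhlenbeck operator are of weak type (1,1). We extend this to a strictly larger class, and we characterize all weak type (1,1) multipliers of the classical operator. For Laplace transform type multipliers we show that the constant is $O(\sqrt{\log n})$, with explicit dependence on the coefficients, and that no dimension-free bound holds.

## 1. Results

Let $\mathcal L=-\frac12\operatorname{tr}(Q\nabla^2)-\langle Bx,\nabla\rangle$ on $\mathbb R^n$, where $Q$ is positive definite and the eigenvalues of $B$ have negative real parts. After a linear change of variables, the invariant measure is the standard Gaussian measure $\gamma$; equivalently, $B+B^*=-Q$. In these coordinates put
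$$\kappa=2\|B\|\,\|Q^{-1}\|,\qquad \Theta=2\|Q^{-1/2}BQ^{-1/2}\|.$$
Then $1\le\Theta\le\kappa$, and $\Theta=1$ if $\mathcal L$ is self-adjoint. The classical operator $\mathcal N=\mathcal N_n=-\sum\partial_i^2+x\cdot\nabla$ has $\kappa=\Theta=1$.

The operator $\mathcal L$ preserves the space $\mathcal H_k$ spanned by the Hermite polynomials of degree $k$. For $m$ holomorphic in $\Re z>0$, define $m(\mathcal L)$ on $\mathcal H_k$, $k\ge1$, by the matrix functional calculus, and set it equal to zero on constants. This agrees with the definition in [CCS]. Let $\|T\|_w$ be the best constant in
$$\alpha\,\gamma\{|Tf|>\alpha\}\le \|T\|_w\|f\|_{L^1(\gamma)},\qquad f\in L^2(\gamma),\ \alpha>0.$$
A multiplier of Laplace transform type is a function
$$m_\varphi(z)=z\int_0^\infty\varphi(t)e^{-tz}\,dt,\qquad\varphi\in L^\infty(0,\infty).$$

### Previous results

García-Cuerva, Mauceri, Sjögren and Torrea [GMST] proved that $\|m_\varphi(\mathcal N)\|_w<\infty$. Casarino, Ciatti and Sjögren [CCS, Theorem 1.1] proved this for every $\mathcal L$, with an unspecified constant depending on $n,Q,B$. The $L^p$ theory for $1<p<\infty$ is due to Carbonaro and Dragičević [CD]. Hebisch, Mauceri and Meda [HMM] characterized the multipliers for which the operators $m(t\mathcal N)$, $t>0$, are uniformly bounded on $L^1$.

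Obstacle methods have recently given dimension-free weak type bounds for Riesz transforms [OSS] and many related operators [BHV]. For the heat maximal operator, the bound $O(\log n)$ is proved in [SS], and $O(\log\log n)$ in [WYZZZ]. To my knowledge, [CCS] remains the best endpoint result for $m_\varphi(\mathcal L)$ with general $\varphi\in L^\infty$, and no characterization of the weak type multipliers was known.

### New results

Write $\bar t=\min(t,1)$ and $\Delta_h^2\psi(t)=\psi(t+h)-2\psi(t)+\psi(t-h)$. For continuous $\psi$ on $(0,\infty)$, let $\|\psi\|_Z$ be the least $K$ such that
$$|\psi(t)|\le K\bar t^{\,2},\qquad|\Delta_h^2\psi(t)|\le K\bar t\,h\qquad(t>0,\ 0<h\le\bar t/2).$$
This is a Zygmund condition. Put
$$m^\psi(z)=z^3\int_0^\infty\psi(t)e^{-tz}\,dt,\qquad \mathcal M=\{m_\varphi+m^\psi:\ \|\varphi\|_\infty+\|\psi\|_Z<\infty\}.$$
Formally $m^\psi=m_{\psi''}$, but $\psi''$ need not even be a measure. Below, $C$ and $c$ are positive absolute constants.

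**Theorem 1.** *For every $\mathcal L$ and every $m\in\mathcal M$, the operator $m(\mathcal L)$ is of weak type (1,1). More precisely:*

*(a) If $\|B\|=1$, then $\|m^\psi(\mathcal L)\|_w\le(2n\kappa)^C\|\psi\|_Z$.*

*(b) For every $\mathcal L$, we have $\|m_\varphi(\mathcal L)\|_w\le C\,\Theta\sqrt{\log(2n\kappa)}\,\|\varphi\|_\infty$.*

**Corollary.** *If $m$ is holomorphic in $\Re z>0$ and $|m(z)|\le K|z|/(1+\Re z)$, then $m\in\mathcal M$. In particular, $F(\varepsilon+\mathcal L)$ is of weak type (1,1) for every $\varepsilon>0$ and every bounded holomorphic $F$ on $\Re z>0$.*

For example, $ze^{-z}$ belongs to $\mathcal M$. It is not of Laplace transform type, since it corresponds to $\varphi=\delta_1$.

The class $\mathcal M$ is optimal in the following sense. Call $\eta\in C_c^\infty(r_0-\delta,r_0+\delta)$ a *bump at $r_0$ of width $\delta$* if $|\eta^{(i)}|\le\delta^{-i}$ for $0\le i\le4$.

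**Theorem 2.** *Let $n\ge1$, let $(m_k)_{k\ge0}$ be a bounded sequence, and let $T$ act on $\mathcal H_k$ as multiplication by $m_k$. The following are equivalent.*

*(i) $T$ is of weak type (1,1).*

*(ii) There is a distribution $\nu$ supported in $[-1,1]$ such that $m_k=\langle\nu,r^k\rangle$ and, for some $K$,*
$$|\langle\nu,\eta\rangle|\le K\Big(1+\frac{|r_0|(1-|r_0|)}{\delta}\Big)$$
*for every bump $\eta$ at $r_0\in[-1,1]$ of width $\delta\le1/4$.*

*(iii) There are $m^+,m^-\in\mathcal M$ and $b\in L^\infty(0,\infty)$ such that*
$$m_k=m^+(k)\quad(k\ge2\text{ even}),\qquad m_k=m^-(k)+\int_0^\infty b(t)e^{-kt}dt\quad(k\text{ odd}).$$

Some dependence on the dimension is unavoidable in Theorem 1(b).

**Theorem 3.** *Let $\mathcal L_n=\sum_{j=1}^n60^j(-\partial_j^2+x_j\partial_j)$. There is a single function $\varphi$, with values in $\{0,\pm1\}$, such that for all large $n$*
$$\|m_\varphi(\mathcal L_n)\|_w\ge c\,n^{1/4},\qquad\|m_\varphi(\mathcal N_n)\|_w\ge c\,(\log\log n)^{1/4}.$$

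For $\mathcal L_n$ we have $\Theta=1$ and $\log(2n\kappa)\asymp n$. So the exponent $1/2$ of the logarithm in Theorem 1(b) cannot be lowered below $1/4$.

The power of $\Theta$ is sharp. Take $B=\begin{pmatrix}-1&a\\-a&-1\end{pmatrix}$ and $\varphi(t)=e^{iat}$. Then $m_\varphi(\mathcal L)$ multiplies $x_1+ix_2$ by $1+ia$, and $|1+ia|=\Theta=\kappa$.

I do not close the gap between Theorems 1(b) and 3, and Theorem 2 concerns only the classical operator.

The upper bounds use the filling scheme of Chacon–Ornstein [CO] and Rost [R]. The idea of replacing the Calderón–Zygmund decomposition by a balayage comes from [OSS, SS]. We combine it with a fourth-order differential inequality in the spirit of Li and Yau. No kernel estimate from [CCS] is used.

## 2. Preliminaries

The symbol $\mathsf P$ denotes a quantity $(2n\kappa)^C$, which may change from line to line. Dilations of $t$ preserve $\|\varphi\|_\infty$ and the finiteness of $\|\psi\|_Z$. We may therefore assume $\|B\|=1$ in Sections 2–4. Functions of $t$ are extended by zero to $t\le0$.

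### 2.1. $L^2$ estimates

Let $P_t=e^{-t\mathcal L}$. Both $P_t$ and $P_t^*$ are positive and preserve constants and $\gamma$-integrals. We have $\mathcal L=-\sum B_{ji}\partial_i^*\partial_j$, where $\partial_i^*=x_i-\partial_i$. Hence the numerical range of $\mathcal L$ on $\mathcal H_k$ lies in
$$\{z:\ \Re z\ge k/\kappa,\ |z|\le\Theta\,\Re z\}.$$
In particular, $P_t$ has norm at most $e^{-kt/\kappa}$ on $\mathcal H_k$.

The Crouzeix–Palencia theorem [CP] says that $\|F(A)\|\le(1+\sqrt2)\sup_{W(A)}\|F\|$ for every matrix $A$ and every matrix-valued $F$ holomorphic near its numerical range $W(A)$. By approximation it also holds for Hilbert-space-valued $F$. Applying it on each $\mathcal H_k$ gives
$$\|m_\varphi(\mathcal L)\|_{2\to2}\le C\Theta\|\varphi\|_\infty,\qquad\|m^\psi(\mathcal L)\|_{2\to2}\le C\Theta^3\|\psi\|_Z. \tag{2.1}$$
Taking $F(z)=(\tau z)^qe^{-\tau z}\in L^2(e^{\tau/\kappa}d\tau/\tau)$ gives, for $q=1,2,3$,
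$$\int_0^\infty\|(\tau\mathcal L^*)^qP_\tau^*u\|_2^2\,e^{\tau/\kappa}\frac{d\tau}\tau\le C\Theta^{2q}\|u\|_2^2. \tag{2.2}$$

### 2.2. The filling scheme

**Lemma 4.** *Let $0\le f\in L^\infty$ and $\lambda,\varepsilon>0$. There are bounded nonnegative functions $\beta_t(x)$ and $\mu_t(x)$, with $\beta_0=f$, such that*
$$P_{t-r}\beta_r=\beta_t+\int_r^tP_{t-s}\mu_s\,ds\qquad(0\le r\le t). \tag{2.3}$$
*The function $g=\int_0^\infty\mu_s\,ds$ satisfies $g\le2\lambda$ and $\|g\|_1\le\|f\|_1$. Outside $\Omega=\{g\ge\lambda\}$ we have $\int_0^\infty\beta_t\,dt\le\varepsilon$.*

*Proof.* Assume $f\ne0$ and let $h=\varepsilon/\|f\|_\infty$. Successively on the intervals $[ih,(i+1)h]$, define
$$V_i=\frac\lambda\varepsilon\,\mathbf 1\Big\{\int_0^{ih}\mu_s\,ds<\lambda\Big\},\qquad\beta_t=e^{-(t-ih)(\mathcal L+V_i)}\beta_{ih},\qquad\mu_t=V_i\beta_t.$$
Trotter's formula gives $0\le\beta_t\le\|f\|_\infty$, and Duhamel's formula gives (2.3). Integrating (2.3) with $r=0$ gives $\|g\|_1\le\|f\|_1$.

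Each step increases $\int\mu_s\,ds$ by at most $\lambda$, and only where it is below $\lambda$. Thus $g\le2\lambda$. Outside $\Omega$ every $V_i$ equals $\lambda/\varepsilon$, so $\int\beta_t\,dt=\varepsilon g/\lambda\le\varepsilon$. ∎

We use the lemma through the following **criterion**. Let $T$ be linear and bounded on $L^2$. Suppose that for all $f,\lambda,\varepsilon$ as above, outside $\Omega\cup(-\Omega)$,
$$|Tf|\le\varepsilon W+Y_1+Y_2,\qquad\|Y_1\|_1\le A\|g\|_1,\quad\|Y_2\|_2\le A\|g\|_2, \tag{2.4}$$
where $W\in L^1$ depends only on $T$. Then $\|T\|_w\le CA$.

Indeed, take $\lambda=\alpha/A$, apply Chebyshev's inequality, and let $\varepsilon\to0$. This gives $\gamma\{|Tf|>3\alpha\}\le5A\|f\|_1/\alpha$. General $f$ are handled by linearity and density.

Define
$$G_q[a]=\int_0^\infty a(\tau)(\tau\mathcal L)^qP_\tau\frac{d\tau}\tau,\qquad\|a\|_*^2=\int_0^\infty|a(\tau)|^2e^{-\tau/\kappa}\frac{d\tau}\tau,\qquad A_s=\frac1s\int_0^sP_r\,dr.$$

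**Lemma 5.** *For a measurable family $(a_s)$ and $q=1,2,3$,*
$$\Big\|\int_0^\infty G_q[a_s]\mu_s\,ds\Big\|_2\le C\Theta^q\sup_s\|a_s\|_*\,\|g\|_2,\qquad\Big\|\int_0^1A_s\mu_s\,ds\Big\|_2\le C\|g\|_2.$$

*Proof.* For any operators $T_s$, positivity of $\mu_s$ gives
$$\Big|\Big\langle\int T_s\mu_s\,ds,u\Big\rangle\Big|\le\int g\,\sup_s|T_s^*u|\,d\gamma.$$
For $T_s=G_q[a_s]$, use Cauchy–Schwarz in $\tau$ pointwise, followed by (2.2). For $T_s=A_s$, use the Dunford–Schwartz maximal ergodic theorem on $L^2$. ∎

### 2.3. A partition of time

Let $t_j=2^j$ for $j\le0$ and $t_j=j+1$ for $j\ge0$. Put
$$\ell_j=\bar t_j=t_{j+1}-t_j,\qquad I_j=[t_{j-2},t_{j+2}].$$
Fix $0\le\chi_j\in C_c^\infty(t_{j-1},t_{j+1})$ with $\sum\chi_j=1$ on $(0,\infty)$ and $|\chi_j^{(i)}|\le C\ell_j^{-i}$ for $i\le4$. We will use the identity
$$\Delta_h^2(\chi\psi)(t)=\chi(t)\Delta_h^2\psi(t)+\sum_\pm\big(\chi(t\pm h)-\chi(t)\big)\psi(t\pm h). \tag{2.5}$$

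Multiplication by $\sum_{|j|\le J}\chi_j$ preserves, up to absolute constants, the hypotheses of Theorem 1(a) and of Proposition 7 below. As $J\to\infty$, the resulting operators converge on each $\mathcal H_k$, hence strongly by (2.1). In those two proofs we may therefore assume that $\psi$ or $\varphi$ has compact support in $(0,\infty)$.

## 3. Proof of Theorem 1(a)

**Lemma 6.** *If $0\le u\in L^\infty$ and $0<t\le6$, then*
$$\partial_t^4P_tu(x)\ge-\mathsf P\,t^{-4}(1+t|x|^2)^2\,P_tu(x).$$

*Proof.* The kernel of $P_t$ with respect to $dy$ is $(2\pi)^{-n/2}e^{L(t)}$, where
$$L(t)=-\tfrac12\log\det Q_t-\tfrac12\langle Q_t^{-1}w,w\rangle,\qquad w=y-e^{tB}x,\qquad Q_t=\int_0^te^{sB}Qe^{sB^*}ds.$$
It suffices to prove the inequality for $e^L$.

For $t\le6$ and $1\le i\le4$ we have
$$Q_t'\ge c/\kappa,\qquad ct/\kappa\le Q_t\le Ct,\qquad\|Q_t^{(i)}\|\le C,\qquad|w^{(i)}|\le C|x|.$$
Thus $\|(Q_t^{-1})^{(i)}\|\le\mathsf Pt^{-i-1}$. With $\xi=1+t|x|^2$ and $\zeta=|w|^2/t$, Leibniz's rule gives $t^i|L^{(i)}|\le\mathsf P(\xi+\zeta)$. On the other hand,
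$$L'=-\tfrac12\operatorname{tr}(Q_t^{-1}Q_t')+\tfrac12\langle Q_t'Q_t^{-1}w,Q_t^{-1}w\rangle-\langle Q_t^{-1}w,w'\rangle,$$
so $tL'\ge c\zeta/\kappa-\mathsf P-\mathsf P\sqrt{\xi\zeta}$.

Put $p=t|L'|$. It follows that $\zeta\le\mathsf P(p+\xi)$, and hence $t^i|L^{(i)}|\le\mathsf P(p+\xi)$. Therefore
$$t^4e^{-L}(e^L)^{(4)}=t^4\big(L'^4+6L'^2L''+3L''^2+4L'L'''+L^{(4)}\big)\ge p^4-\mathsf P(1+p^2)(p+\xi).$$
By Young's inequality, the right side is at least $-\mathsf P\xi^2$. ∎

Let $\|\psi\|_Z\le1$ and $\psi_j=\chi_j\psi$. Using (2.5) for $h\le c\ell_j$, and the size bound otherwise, we get
$$|\psi_j|\le C\ell_j^2,\qquad|\Delta_h^2\psi_j|\le C\ell_jh\quad\text{for all }h>0. \tag{3.1}$$
Apply Lemma 4 and put $v_j(t)=P_{t-t_{j-3}}\beta_{t_{j-3}}$. By (2.3),
$$P_tf=v_j(t)+\int_0^{t_{j-3}}P_{t-s}\mu_s\,ds\qquad(t\in I_j).$$
Inserting this into $m^\psi(\mathcal L)f=\sum_j\int\psi_j(t)\mathcal L^3P_tf\,dt$ gives
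$$m^\psi(\mathcal L)f=-\sum_j\int\psi_jv_j'''\,dt+\int_0^\infty G_3[a_s]\mu_s\,ds,\qquad a_s(\tau)=\tau^{-2}\sum_{j:\,t_{j-3}>s}\psi_j(s+\tau). \tag{3.2}$$

**The first term.** Fix $x$. On $I_j$ we have $\ell_j/8\le t-t_{j-3}\le6\ell_j$. By Lemma 6,
$$v_j^{(4)}\ge-\omega^4v_j\ \text{ on }I_j,\qquad\omega^2=\mathsf P\ell_j^{-2}(1+\ell_j|x|^2).$$
We may assume $\delta:=1/\omega\le\ell_j/12$.

Let $J$ be an interval of length $\delta$ with $3J\subset I_j$. Let $\chi\ge0$ be a standard cutoff supported in $3J$ and equal to $1$ on $J$. Integration by parts gives
$$\int_J|v_j^{(4)}|\le\int\chi\,(v_j^{(4)}+2\omega^4v_j)\le C\omega^4\int_{3J}v_j.$$
Interpolation between derivatives on $J$ then gives
$$\int_J|v_j^{(i)}|\le C\omega^i\int_{3J}v_j\qquad(i\le4). \tag{3.3}$$

Let $\Lambda_\delta(t)=\delta^{-2}(\delta-|t|)_+$. By (3.1),
$$|(\Lambda_\delta*\psi_j)''|=\delta^{-2}|\Delta_\delta^2\psi_j|\le C\ell_j\omega,\qquad|\psi_j-\Lambda_\delta*\psi_j|\le C\ell_j/\omega.$$
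Integrate by parts twice in the term containing $\Lambda_\delta*\psi_j$. Then sum (3.3) over adjacent intervals covering the $\delta$-neighbourhood of $\operatorname{supp}\psi_j$. This yields
$$\Big|\int\psi_jv_j'''\,dt\Big|\le C\ell_j\omega^2\int_{I_j}v_j\,dt\le\mathsf P(\ell_j^{-1}+|x|^2)\int_{I_j}v_j\,dt.$$

Put $g_j=\int_{t_{j-3}}^{t_{j+2}}\mu_s\,ds$, so that $\sum g_j\le5g$. Outside $\Omega$, (2.3) gives
$$\int_{I_j}v_j\,dt\le\varepsilon+\int_0^{6\ell_j}P_\tau g_j\,d\tau.$$
Only finitely many $j$ occur. So outside $\Omega$ the first term of (3.2) is bounded by
$$\varepsilon W+\mathsf P\sum_j\frac1{\ell_j}\int_0^{6\ell_j}P_\tau g_j\,d\tau+\mathsf P|x|^2\int_0^6P_\tau g\,d\tau,$$
where $W$ is a multiple of $1+|x|^2$.

The middle term has $L^1$ norm at most $\mathsf P\|g\|_1$. For the last term, $x_i=\partial_i+\partial_i^*$ gives $\||x|^2u\|_2\le Cn\|(1+\mathcal N)u\|_2$. On $\mathcal H_k$, the operator $\int_0^6P_\tau\,d\tau$ has norm at most $\min(6,\kappa/k)$. Hence the last term has $L^2$ norm at most $\mathsf P\|g\|_2$.

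**The second term.** We have $a_s(\tau)=0$ for $\tau\le\bar s$, and hence $|a_s|\le4$. For $s\ge1$ we have $|a_s(\tau)|\le\tau^{-2}\mathbf 1_{\tau>1}$, so $\|a_s\|_*\le C$.

Let $s<1$. Then $a_s(\tau)=\tau^{-2}\psi(s+\tau)$ for $\tau\ge16s$. Also
$$m^\psi(\mathcal L)A_s=G_3[\tilde a_s],\qquad\tilde a_s(\tau)=\frac1{\tau^2s}\int_0^s\psi(\tau-r)\,dr,\qquad|\tilde a_s(\tau)|\le\min(1,\tau/s).$$
By (3.1), $|\Delta_h^2\psi_j|\le C\ell_j^{3/2}h^{1/2}$. Iterating the identity
$$u(t+h)-u(t)=\tfrac12\big(u(t+2h)-u(t)\big)-\tfrac12\Delta_h^2u(t+h)$$
gives $|\psi_j(t+h)-\psi_j(t)|\le C\ell_j^{3/2}h^{1/2}$. Thus $|\psi(t+h)-\psi(t)|\le Ct^{3/2}h^{1/2}$ for $0<h\le t$. Consequently
$$|a_s(\tau)-\tilde a_s(\tau)|\le C\min\big(\tau/s,(s/\tau)^{1/2}\big),\qquad\|a_s-\tilde a_s\|_*\le C.$$
Lemma 5 and (2.1) now bound the $L^2$ norm of the second term of (3.2) by $C\Theta^3\|g\|_2$.

Thus (2.4) holds with $A=\mathsf P$. ∎

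## 4. Proof of Theorem 1(b) and the Corollary

**Proposition 7.** *Let $N\ge2\kappa$. If $\varphi$ is locally Lipschitz, $|\varphi|\le1$ and $\bar t\,|\varphi'(t)|\le N$, then $\|m_\varphi(\mathcal L)\|_w\le C\Theta\sqrt{\log N}$.*

*Proof.* By (2.3),
$$m_\varphi(\mathcal L)f=\int\varphi'(t)P_tf\,dt=\int\varphi'(t)\beta_t\,dt+\int_0^\infty\!\!\int_0^\infty\varphi'(s+\tau)P_\tau\mu_s\,d\tau\,ds.$$
Outside $\Omega$, the first term is at most $\varepsilon\|\varphi'\|_\infty$. The part $\tau<\bar s/N$ of the double integral has $L^1$ norm at most $\|g\|_1$. In the other part, integrate by parts in $\tau$. The boundary term also has $L^1$ norm at most $\|g\|_1$. What remains is
$$\int_0^\infty G_1[a_s]\mu_s\,ds,\qquad a_s(\tau)=\varphi(s+\tau)\mathbf 1_{\tau>\bar s/N}. \tag{4.1}$$

For $s\ge1$ we have $\|a_s\|_*^2\le1+\log(N\kappa)\le C\log N$.

For $s<1$, write $m_\varphi(\mathcal L)A_s=G_1[\tilde a_s]$, where $\tilde a_s(\tau)=s^{-1}\int_0^s\varphi(\tau-r)\,dr$. Put $d_s=a_s-\tilde a_s$ and $D_s(\tau)=\int_0^\tau d_s$. The primitives of $a_s$ and $\tilde a_s$ both differ from $\int_0^\tau\varphi$ by $O(s)$. Therefore
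$$|d_s(\tau)|\le2\min(1,N\tau/s),\qquad|D_s(\tau)|\le C\min(\tau,s).$$
Let $E_s(\tau)=\min(1,\tau/(Ns))D_s(\tau)$. Integration by parts gives
$$G_1[a_s]=m_\varphi(\mathcal L)A_s+G_1[d_s-E_s']+G_2[E_s/\tau].$$
Here
$$|d_s-E_s'|\le C\min\Big(1,\frac{N\tau}s\Big)\mathbf 1_{\tau\le Ns},\qquad\frac{|E_s|}\tau\le C\min\Big(\frac\tau{Ns},\frac1N,\frac s\tau\Big).$$
Their $\|\cdot\|_*$ norms are at most $C\sqrt{\log N}$ and $CN^{-1}\sqrt{\log N}$, respectively. Since $\Theta\le N$, Lemma 5 and (2.1) bound the $L^2$ norm of (4.1) by $C\Theta\sqrt{\log N}\,\|g\|_2$. Now apply (2.4). ∎

**Proof of Theorem 1(b).** Let $|\varphi|\le1$ and $N\ge4\kappa$. The function $F_\delta(t)=-(\delta-|t|)_+^3/(6\delta^2)$ satisfies
$$(F_\delta*u)''=u-\Lambda_\delta*u,\qquad\|F_\delta\|_1\le\delta^2,\qquad\|F_\delta'\|_1\le\delta.$$
With $\varphi_j=\varphi\mathbf 1_{[t_j,t_{j+1})}$, put
$$\tilde\varphi=\sum_j\Lambda_{\ell_j/N}*\varphi_j,\qquad\psi=\sum_jF_{\ell_j/N}*\varphi_j.$$
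Termwise integration by parts gives $m_\varphi=m_{\tilde\varphi}+m^\psi$. The supports have bounded overlap, so
$$|\tilde\varphi|\le C,\qquad\bar t\,|\tilde\varphi'|\le CN,\qquad|\psi|\le C\bar t^{\,2}/N^2,\qquad|\psi'|\le C\bar t/N.$$
In particular $\|\psi\|_Z\le C/N$. Proposition 7 and part (a) give
$$\|m_\varphi(\mathcal L)\|_w\le C\Theta\sqrt{\log N}+\mathsf P/N.$$
Choose $N=\max(\mathsf P,4\kappa)$. ∎

**Proof of the Corollary.** The function $m(z)/z^3$ is $O(|z|^{-2})$, so it is the Laplace transform of
$$\Phi(t)=\frac1{2\pi i}\int_{\Re z=1/t}m(z)z^{-3}e^{tz}\,dz.$$
On this line $|m(z)|\le K\bar t\,|z|$. Hence $|\Phi(t)|\le CK\bar t\,t$. Using the same line for $t\pm h$, where $h\le t/2$, we also get
$$|\Delta_h^2\Phi(t)|\le CK\bar t\int\min(h^2,|z|^{-2})\,|dz|\le CK\bar t\,h.$$
Let $\chi$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Put $\Phi_1=\chi\cdot(\Lambda_{1/2}*\Phi)$. Then $\varphi=\Phi_1''$ is bounded, $\psi=\Phi-\Phi_1$ has finite $Z$ norm, and $m=m_\varphi+m^\psi$. For the last assertion, take $m(z)=F(\varepsilon+z)-F(\varepsilon)$. ∎

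## 5. Proof of Theorem 2

Here $P_t=e^{-t\mathcal N}$, and constants may depend on the sequence $(m_k)$.

### (iii) implies (i)

Let $\Pi$ be the projection onto odd functions; it is bounded on $L^1$. By Theorem 1, it suffices to treat $T_b=\int b(t)\Pi P_t\,dt$. We have $\|\Pi P_t\|_{2\to2}\le e^{-t}$, so by approximation we may assume that $b$ has bounded support. By (2.3),
$$T_bf=\Pi\int b(t)\beta_t\,dt+\int_0^\infty\Pi P_\tau\Big(\int_0^\infty b(s+\tau)\mu_s\,ds\Big)d\tau.$$
The first term is at most $\varepsilon\|b\|_\infty$ outside $\Omega\cup(-\Omega)$. The second has $L^2$ norm at most $\|b\|_\infty\|g\|_2$. Apply (2.4).

### (i) implies (ii)

Restricting to functions of one variable, we may assume $n=1$. Let $H_k$ be the orthonormal Hermite polynomials, and let $e_\theta(x)=e^{\theta x-\theta^2/2}=\sum\theta^kH_k(x)/\sqrt{k!}$.

**Step 1: the distribution.** Marcinkiewicz interpolation gives $\|T\|_{p\to p}\le C/(p-1)$ for $1<p\le3/2$. For real $\theta$ we have $\|e_\theta\|_p=e^{(p-1)\theta^2/2}$. Taking $p=1+(2+\theta^2)^{-1}$ gives $\|Te_\theta\|_1\le C(1+\theta^2)$.

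The entire function
$$E(\theta)=\sum_km_k\frac{(i\theta)^k}{k!}=\int(Te_\theta)\,e^{ix+1/2}\,d\gamma$$
therefore has exponential type at most $1$ and polynomial growth on $\mathbb R$. By the Paley–Wiener–Schwartz theorem, $E(\theta)=\langle\nu,e^{ir\theta}\rangle$ for a distribution $\nu$ supported in $[-1,1]$. Thus $m_k=\langle\nu,r^k\rangle$.

**Step 2: a pointwise bound.** Write $\gamma(x)$ for the density of $\gamma$. Mehler's formula reads
$$p_r(x,y):=\frac{e^{-(x-ry)^2/(2(1-r^2))}}{\sqrt{2\pi(1-r^2)}}=\gamma(x)\sum_kr^kH_k(x)H_k(y),\qquad|r|<1.$$
For $1/2\le\rho<1$, put $q_\rho(x,y)=\langle\nu,p_{\rho r}(x,y)\rangle$, where $\nu$ acts in $r$. We claim that
$$|q_\rho(x,y)|\le C\big(|x|+(1-\rho)^{-1/2}\big). \tag{5.1}$$

We have $q_\rho(\cdot,y)=\gamma\cdot T[p_\rho(\cdot,y)/\gamma]$, and the function in brackets has $L^1(\gamma)$ norm $1$. Let $J$ be an interval on which $\gamma(x)$ is comparable to a constant. By (i), the set $\{x\in J:|q_\rho(x,y)|>\alpha\}$ has Lebesgue measure at most $C/\alpha$. Hence
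$$\int_J|q_\rho(x,y)|^{1/2}\,dx\le C|J|^{1/2}. \tag{5.2}$$

Write $\rho=(1+v)^{-1/2}$. As a function of $X$, $\rho\,p_{\rho r}(\rho X,y)$ is the Gaussian density with mean $ry$ and variance $1+v-r^2$. So $U(v,X)=\rho\,q_\rho(\rho X,y)$ solves $\partial_vU=\frac12\partial_X^2U$. The local mean value inequality for the heat equation, valid for every positive exponent, gives
$$|U(v,X)|^{1/2}\le CR^{-3}\int_{v-R^2}^v\int_{X-R}^{X+R}|U|^{1/2}.$$
Take $R=\frac12\min(\sqrt v,(1+|X|)^{-1})$ and apply (5.2) on each time slice. This gives $|U(v,X)|\le C/R$, which proves (5.1).

**Step 3: deconvolution.** Fix $\rho$ and substitute $\rho r=\tanh a$. Define a compactly supported distribution on $\mathbb R$ by $\langle\tilde\nu,\xi\rangle=\langle\nu,\xi(a)\cosh a\rangle$. For $x=\lambda\sinh a'$ and $y=\lambda\cosh a'$, the Mehler kernel becomes a convolution kernel:
$$p_{\rho r}(x,y)=(2\pi)^{-1/2}\cosh a\ \exp\big(-\tfrac12\lambda^2\sinh^2(a'-a)\big).$$

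Fix $0<\varepsilon\le1$ and let $\lambda_j=2^j/\varepsilon$ for $j\ge0$. Let $\Gamma_j$ be convolution with the probability density proportional to $\exp(-\frac12\lambda_j^2\sinh^2a)$. This density is even and at most $C\lambda_je^{-\lambda_j^2a^2/2}$. Put $w(a)=\varepsilon^{-1}|\sinh a|+(1-\rho)^{-1/2}$. Then (5.1) gives
$$|\langle\tilde\nu,\Gamma_j\xi\rangle|\le C4^j\varepsilon^{-1}\|\xi\|_{L^1(w)}. \tag{5.3}$$

Since $w(a+h)\le Cw(a)e^{|h|/\varepsilon}$, the $\Gamma_j$ are uniformly bounded on $L^1(w)$. Put $D_j=(I-\Gamma_j)^2$. Then (5.3) also holds with $I-D_j=\Gamma_j(2I-\Gamma_j)$ in place of $\Gamma_j$. Taylor's formula gives
$$\|D_j\xi\|_{L^1(w)}\le C\lambda_j^{-4}\|\xi^{(4)}\|_{L^1(w)}.$$
For $\xi\in C_c^\infty$ we have the telescoping expansion
$$\xi=(I-D_0)\xi+\sum_{j\ge0}\big[(I-D_{j+1})D_j-(I-D_j)D_{j+1}\big]\xi,$$
which converges in $C^\infty$. It follows that
$$|\langle\tilde\nu,\xi\rangle|\le C\varepsilon^{-1}\big(\|\xi\|_{L^1(w)}+\varepsilon^4\|\xi^{(4)}\|_{L^1(w)}\big). \tag{5.4}$$

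Let $\eta$ be a bump at $r_0\in[-1,1]$ of width $\delta\le1/4$. Choose
$$d=1-|r_0|+\delta,\qquad\rho^{-1}=1+\min(1,2d),\qquad\varepsilon=\delta/d,\qquad\xi(a)=\frac{\eta(\rho^{-1}\tanh a)}{\cosh a}.$$
For $|r-r_0|\le\delta$ we have $1-|\rho r|\asymp1-\rho\asymp d$. Thus $\xi$ is supported in an interval of length $O(\varepsilon)$, on which
$$\cosh a\asymp d^{-1/2},\qquad|\sinh a|\le C(|r_0|+\delta)d^{-1/2},\qquad|\xi^{(i)}|\le Cd^{1/2}\varepsilon^{-i}\quad(i\le4).$$
By (5.4), $|\langle\nu,\eta\rangle|\le C\big(1+(|r_0|+\delta)d/\delta\big)$. This is (ii).

### (ii) implies (iii)

By a partition of unity, (ii) extends to bumps of any bounded width. Let $\check\nu$ be the reflection of $\nu$. Put $\nu^*=\nu+\check\nu$ when treating even $k\ge2$, and $\nu^*=\nu-\check\nu$ when treating odd $k$.

**The endpoints.** Define $X_j(r)=\sum_{i\le j}\chi_i(-\log r)$ on $(0,1)$, with $X_j=0$ for $r\le0$ and $X_j=1$ for $r\ge1$. Put $c_j=\langle\nu^*,X_j\rangle$.

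For $j\le0$, the function $X_j$ agrees near $[-1,1]$ with a bounded multiple of a bump at $1$ of width $\asymp2^j$. Hence $c_j=O(1)$, and $\langle\nu^*,X_jr^k\rangle-c_j\to0$ as $j\to-\infty$.

For $j\ge0$, the function $1-X_j(r)-X_j(-r)$ is a bounded multiple of a bump at $0$ of width $\asymp e^{-j}$. Hence $\langle\nu^*,X_jr^k\rangle\to m_k$ as $j\to\infty$. In the even case, it also follows that $c_j=O(1)$ for $j\ge0$.

Define distributions in $t$ by $\langle\nu_j,\xi\rangle=\langle\nu^*,(\chi_j\xi)(-\log r)\rangle$. We have shown that
$$m_k=\lim_{J\to-\infty}\Big(c_J+\sum_{j>J}\langle\nu_j,e^{-kt}\rangle\Big). \tag{5.5}$$

**Decomposition of $\nu_j$.** If $\xi$ is a bump of width $\delta\le\ell_j$, then $(\chi_j\xi)(-\log r)$ is a bounded multiple of a bump at some $r_0$ of width $\asymp r_0\delta$, where $1-r_0\asymp\ell_j$. Therefore $|\langle\nu_j,\xi\rangle|\le C\ell_j/\delta$.

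Choose $\zeta\in C_c^\infty(-\frac18,\frac18)$ with integral $1$ and vanishing first and second moments. Then $2\zeta(2t)-\zeta(t)=\vartheta'''(t)$ for some $\vartheta\in C_c^\infty(-\frac18,\frac18)$. Telescoping gives $\nu_j=b_j+\psi_j'''$, where
$$b_j=\ell_j^{-1}\nu_j*\zeta(\cdot/\ell_j),\qquad\psi_j=\sum_{\delta=2^{-i}\ell_j,\ i\ge0}\delta^2\,\nu_j*\vartheta(\cdot/\delta).$$
Both functions are supported in $I_j$. We have $|b_j|\le C/\ell_j$ and $\int b_j=c_j-c_{j-1}$.

The term of scale $\delta$ in $\psi_j$ is $O(\ell_j\delta)$, and its second derivative is $O(\ell_j/\delta)$. Hence
$$|\psi_j|\le C\ell_j^2,\qquad|\Delta_h^2\psi_j|\le C\ell_j\sum_\delta\min(\delta,h^2/\delta)\le C\ell_jh.$$
So $\psi=\sum\psi_j$ has finite $Z$ norm.

**Conclusion.** Put $\Phi_J(t)=c_J+\sum_{j>J}\int_0^tb_j$. On $[t_i,t_{i+1}]$ this equals $c_{\max(i-2,J)}+O(1)$, which is $O(1+t)$ uniformly in $J\le0$. For fixed $t$, it is independent of $J$ once $J$ is sufficiently negative. Call the limit $\Phi(t)$. By (5.5) and dominated convergence,
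$$m_k=m^\psi(k)+k\int_0^\infty\Phi(t)e^{-kt}\,dt.$$
In the even case $\Phi$ is bounded, as required. In the odd case $\Phi$ is bounded on $(0,1]$ and $\Phi'$ is bounded on $[1,\infty)$. We then take $\varphi(t)=\Phi(\bar t)$ and $b=\Phi'\mathbf 1_{(1,\infty)}$. ∎

## 6. Proof of Theorem 3

### The multiplier

Let $k_j=60^j$. For $\epsilon\in\{\pm1\}^j$, $j\ge1$, put
$$s(\epsilon)=\sum_{i\le j}\frac{3(1+\epsilon_i)}{2k_i},\qquad K(\epsilon)=s(\epsilon)+k_j^{-1}[0,3),\qquad J(\epsilon)=s(\epsilon)+k_j^{-1}[0.1,3).$$
Each $K(\epsilon)$ is the disjoint union of $K(\epsilon,-1)$, $K(\epsilon,1)$ and $J(\epsilon)$. So the intervals $J(\epsilon)$ are pairwise disjoint. Let $\varphi$ equal the last entry of $\epsilon$ on $J(\epsilon)$, and let it vanish elsewhere.

If $\epsilon\in\{\pm1\}^d$ and $j\le d$, then $\varphi(s(\epsilon)+\tau)=\epsilon_j$ for $0.1\le k_j\tau\le2.9$. Therefore
$$\epsilon_j\int_0^\infty\varphi(s(\epsilon)+\tau)\,k_je^{-k_j\tau}\,d\tau\ge2(e^{-0.1}-e^{-2.9})-1>\tfrac12. \tag{6.1}$$

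### The operator $\mathcal L_n$

Let $d=n-1$, $\sigma=d^{-1/4}$, $P_t=e^{-t\mathcal L_n}$ and $e_\theta(x)=e^{\theta\cdot x-|\theta|^2/2}$. Let $\mathbb E$ denote the average over $\epsilon\in\{\pm1\}^d$. Put
$$\xi^\epsilon=(\sigma\epsilon_1,\dots,\sigma\epsilon_d,1),\qquad\theta_j^\epsilon(t)=e^{-k_j(t-s(\epsilon))}\xi_j^\epsilon,\qquad f=\mathbb E\,e_{\theta^\epsilon(0)}.$$
Then $\|f\|_1=1$ and $P_tf=\mathbb E\,e_{\theta^\epsilon(t)}$. Write
$$m_\varphi(\mathcal L_n)f=-\mathbb E\int_0^\infty\varphi(t)\,\partial_te_{\theta^\epsilon(t)}\,dt=Y_0+Y, \tag{6.2}$$
where $Y_0$ comes from $t<s(\epsilon)$ and $Y$ from $t>s(\epsilon)$.

**An upper bound for $Y_0$.** For $t<s(\epsilon)$, the path $\theta=\theta^\epsilon$ satisfies $\theta_n\ge1$ and $|\theta'|\le2|\theta_n'|$. We have $\partial_te_\theta=\theta'\cdot(x-\theta)\,e_\theta$. Cauchy–Schwarz for the probability measure $e_\theta\,d\gamma$ gives, for $R>0$,
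$$\int_{x_n\le R}|\partial_te_\theta|\,d\gamma\le2|\theta_n'|\,e^{-(\theta_n-R)_+^2/4}.$$
Since $\theta_n$ is monotone in $t$,
$$\int_{x_n\le R}|Y_0|\,d\gamma\le2(R+\sqrt\pi). \tag{6.3}$$

**A lower bound for $Y$.** We have
$$Y=\int_0^\infty\mathcal L_nP_\tau h_\tau\,d\tau,\qquad h_\tau=\mathbb E\,\varphi(s(\epsilon)+\tau)\,e_{\xi^\epsilon}.$$
Let $g=\mathbb E\,e_{\xi^\epsilon}$. Then
$$\|g\|_2^2=e\cosh^d(\sigma^2)\le e^{3/2},\qquad|\partial_jP_{\tau/2}h_\tau|\le|\xi_j^\epsilon|\,e^{-k_j\tau/2}P_{\tau/2}g.$$
With $\mathcal E(u)=\sum k_j\|\partial_ju\|_2^2$, it follows that
$$\int_0^\infty\mathcal E(P_{\tau/2}h_\tau)\,d\tau\le(\sqrt d+1)e^{3/2}\le9\sqrt d.$$
Also $\int_0^\infty\mathcal E(P_{\tau/2}u)\,d\tau\le\|u\|_2^2$ for every $u\in L^2$. Duality and Cauchy–Schwarz give $\|Y\|_2\le3d^{1/4}$.

By (6.1), $\langle Y,x_j\rangle\ge\sigma/2$ for $j\le d$. So the standard Gaussian variable $u=d^{-1/2}\sum_{j\le d}x_j$ satisfies
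$$\tfrac12d^{1/4}\le\langle Y,u\rangle\le\tfrac14d^{1/4}+\|Y\|_2\|u\|_4\;\gamma\{|Y|>\tfrac14d^{1/4}\}^{1/4}.$$
Hence $\gamma\{|Y|>d^{1/4}/4\}\ge c_0$ for an absolute constant $c_0>0$. Choose $R$ with $\gamma\{x_n>R\}\le c_0/2$. By (6.3), for large $d$,
$$\gamma\{|m_\varphi(\mathcal L_n)f|>d^{1/4}/8\}\ge c_0/4. \tag{6.4}$$
This proves the first inequality.

### The classical operator

We simulate $\mathcal L_n$ by a central limit construction. Let $k=k_n$ and $M=\lceil e^{64k}\rceil$. Since $s(\epsilon)<0.1$, every path $\theta^\epsilon(t)$, $t\ge0$, lies in the ball $|\theta|\le e^k$ and has length at most $e^k$.

On $(\mathbb R^{nM},\gamma)$, put
$$Z_{j,i}=M^{-1/2}H_{k_j}(x_{j,i}),\qquad W_j=\sum_{i\le M}Z_{j,i},\qquad E_\theta=\prod_{j\le n}\prod_{i\le M}(1+\theta_jZ_{j,i}).$$
Let $F=\mathbb E\,E_{\theta^\epsilon(0)}$. The factors depend on different variables, so $e^{-t\mathcal N}F=\mathbb E\,E_{\theta^\epsilon(t)}$. Thus $m_\varphi(\mathcal N)F$ is given by the integral in (6.2), with $E_\theta$ in place of $e_\theta$.

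Hypercontractivity gives $\|Z_{j,i}\|_4^4\le9^kM^{-2}$. Since $|1+z|\le1+z+2z^4$ for real $z$,
$$\|F\|_1\le\exp(2ne^{4k}9^k/M)\le2.$$

The $L^1$ Berry–Esseen theorem bounds the Wasserstein distance between $W_j$ and a standard Gaussian by $C\sum_i\|Z_{j,i}\|_3^3$. So we can couple $W$ with a standard Gaussian vector $X\in\mathbb R^n$ such that $\|W-X\|_{L^1}\le Cn9^kM^{-1/2}$. By Markov's and Chebyshev's inequalities, the following hold with probability tending to $1$ as $n\to\infty$:
$$|W-X|\le M^{-1/4},\quad|X|^2\le k,\quad\max_{j,i}|Z_{j,i}|\le M^{-1/8},\quad\max_j\Big|\sum_iZ_{j,i}^2-1\Big|\le M^{-1/4}.$$
On this event, uniformly for $|\theta|\le e^k$,
$$\partial_{\theta_j}\log E_\theta=\sum_i\frac{Z_{j,i}}{1+\theta_jZ_{j,i}}=X_j-\theta_j+O(e^{2k}M^{-1/8}).$$
Since $E_0=1$, both $\log(E_\theta/e_\theta(X))$ and its gradient are $O(e^{4k}M^{-1/8})$. Using $e_\theta(X)\le e^{k/2}$, we get
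$$|\nabla_\theta(E_\theta-e_\theta(X))|\le Ce^{6k}M^{-1/8}.$$
Integrating along the paths $\theta^\epsilon$ gives
$$\big|m_\varphi(\mathcal N)F-(m_\varphi(\mathcal L_n)f)(X)\big|\le Ce^{7k}M^{-1/8}\le Ce^{-k}.$$

Together with (6.4), this shows that $\|m_\varphi(\mathcal N_{nM})\|_w\ge cn^{1/4}$ for large $n$. Finally, $\log\log(nM)\asymp n$, and the weak norm is nondecreasing in the dimension. This proves the second inequality. ∎

## References

[BHV] R. Bañuelos, M. Hormozi, A. Volberg, *The Brézis–Strauss decomposition and its applications*, arXiv:2612.06870.

[CCS] V. Casarino, P. Ciatti, P. Sjögren, *Spectral multipliers in a general Gaussian setting*, arXiv:2202.01547.

[CD] A. Carbonaro, O. Dragičević, *Bounded holomorphic functional calculus for nonsymmetric Ornstein–Uhlenbeck operators*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 19 (2019), 1497–1533.

[CO] R. V. Chacon, D. S. Ornstein, *A general ergodic theorem*, Illinois J. Math. 4 (1960), 153–160.

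[CP] M. Crouzeix, C. Palencia, *The numerical range is a $(1+\sqrt2)$-spectral set*, SIAM J. Matrix Anal. Appl. 38 (2017), 649–655.

[GMST] J. García-Cuerva, G. Mauceri, P. Sjögren, J. L. Torrea, *Spectral multipliers for the Ornstein–Uhlenbeck semigroup*, J. Anal. Math. 78 (1999), 281–305.

[HMM] W. Hebisch, G. Mauceri, S. Meda, *Holomorphy of spectral multipliers of the Ornstein–Uhlenbeck operator*, J. Funct. Anal. 210 (2004), 101–124.

[OSS] Y. Ouyang, D. Spector, C. B. Stockdale, *A dimension-free weak-type (1,1) bound for the vector Riesz transform on $\mathbb R^n$*, arXiv:2608.18068.

[R] H. Rost, *The stopping distributions of a Markov process*, Invent. Math. 14 (1971), 1–16.

[SS] D. Spector, C. B. Stockdale, *The weak-type (1,1) bound for the Hardy–Littlewood maximal function is $O(\sqrt n\log n)$*, arXiv:2609.05377.

[WYZZZ] Z. Wang, J. Yu, F. Zhang, X. Zhang, S. Zhao, *The Lebesgue differentiation theorem in infinite dimensions*, arXiv:2612.15441.
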